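\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\End}{\mathsf{End}}
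\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Cob}{\mathsf{Cob}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\Ob}{\mathsf{Ob}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\sgn}{\mathsf{sgn}}
\newcommand{\lra}{\longrightarrow}

\title[Lifting pseudo-TQFTs]{Lifting pseudo-TQFTs: arbitrary monoidal categories, ground rings, and dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M05, 18M25, 57R56}
\keywords{Universal construction, pseudocharacter, pseudo-TQFT, Steinberg module, Tannakian category, Dijkgraaf--Witten theory}

\begin{document}

\begin{abstract}
Im, Khovanov and Ostrik proved that a two-dimensional pseudo-TQFT over an algebraically closed field of characteristic $0$ lifts to a TQFT, and asked for which categories and rings such liftings exist. We consider evaluations on any rigid symmetric monoidal category, with values in any commutative ring. An evaluation and all its base changes embed into TQFTs over extension rings if and only if its degree is finite, locally constant and multiplicative. The extensions can be taken pure. Over a Noetherian ring, no extension is ever needed if and only if the ring is a finite product of fields of dimension at most one. In particular, this determines the Noetherian $\Q$-algebras over which every pseudo-TQFT is a character. We also classify two-dimensional pseudo-TQFTs over all $\Q$-algebras, and prove that pseudo-TQFTs for oriented $n$-dimensional cobordisms are characters over every field if and only if $n\le 2$.
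\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives necessary and sufficient conditions for lifting topological theories to topological quantum field theories (TQFTs). The conditions apply to every rigid symmetric monoidal category, hence to cobordisms of any dimension with any defects, and to ground rings of any characteristic.

Let $\mcC$ be such a category. An \emph{evaluation} is a multiplicative map $\alpha:\End_{\mcC}(\one)\lra R$ to a commutative ring. The universal construction~\cite{BHMV,IKO} turns $\alpha$ into a system of state spaces, which need not be multiplicative under tensor product. One would like to embed these spaces into those of a TQFT whose \emph{character}, that is, whose restriction to $\End_{\mcC}(\one)$, is $\alpha$. For this, $\alpha$ must kill all closures of a large enough antisymmetrizer of each object. Im, Khovanov and Ostrik call such evaluations \emph{pseudo-TQFTs}; pseudocharacters of groups are a special case. They prove that pseudo-TQFTs for the category $\Cob_2$ of oriented two-dimensional cobordisms lift to TQFTs when $R$ is an algebraically closed field of characteristic $0$~\cite[Theorem 5.10]{IKO}. They ask for which $\mcC$ and which $R\supset\Q$ all pseudo-TQFTs are characters~\cite[Question 4.6]{IKO}.

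\vspace{0.07in}

Our results fall into three parts.
\begin{itemize}
\item Section~\ref{sec_rings} treats arbitrary $\mcC$ and $R$. We call a pseudo-TQFT \emph{tame} if its degree is locally constant over $R$ and multiplicative, in the sense of Definition~\ref{def_tame}. This is automatic when $R\supset\Q$. By Theorem~\ref{thm_embed}, an evaluation is tame if and only if each of its base changes embeds into a TQFT over an extension ring, which can then be taken pure.
\item Section~\ref{sec_ground} asks when the extension can be avoided for all $\mcC$. By Theorem~\ref{thm_noeth}, a Noetherian ring has this property if and only if it is a finite product of fields of dimension at most one. Examples of such fields are algebraically closed fields, finite fields and $\CC(t)$. For Noetherian $\Q$-algebras this gives the exact condition on $R$ in the question above.
\item Section~\ref{sec_cob} specializes to the oriented cobordism categories $\Cob_n$. We classify pseudo-TQFTs for $\Cob_2$ over every $\Q$-algebra. By Theorem~\ref{thm_cob}, those for $\Cob_n$ are characters over every field if and only if $n\le2$. For each $n\ge3$ there is a counterexample over $\R$.
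\end{itemize}

The main difficulty in Section~\ref{sec_rings} is that antisymmetrizers cannot be rescaled to idempotents and $\GL_d$ is not linearly reductive. Exact sequences of $\GL_d$-lattices do split after tensoring with a large Steinberg module. We show that multiplicativity of the degree allows this module to be cancelled again.

\vspace{0.07in}

Several special cases are known or follow readily from earlier work. Constructing a fibre functor from an algebra that trivializes all objects is Deligne's method~\cite[Section 7]{De}. In characteristic $0$ it was extended to non-abelian categories by Andr\'e--Kahn~\cite{AK} and O'Sullivan~\cite{OS1,OS2}. For $\Q$-algebras, the existence part of Theorem~\ref{thm_embed} is essentially a consequence of O'Sullivan's structure theorem. For monoids it goes back to Procesi~\cite{Pr}, and to Bella\"iche--Chenevier~\cite[Chapter 1]{BC} in the residually multiplicity-free case.

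Over an algebraically closed field, Meir~\cite{Me} gives a criterion in characteristic $0$ for semisimplicity of the universal construction. Etingof and Penneys~\cite{EP} show that categories of moderate growth have semisimplifications with a fibre functor to super vector spaces or, by Coulembier--Etingof--Ostrik~\cite{CEO}, to the Verlinde category. The algebraically closed case of Theorem~\ref{thm_field} below can be assembled from these sources, and we do not claim it as new. Related reconstruction theorems were obtained recently by Whistler~\cite{Wh} for graph parameters and by McNamara--Wang~\cite{MW} for reflection positive partition functions. Steinberg modules are used as splitting objects over fields in~\cite{BEO,CEOP}. To our knowledge, the criterion over arbitrary rings, the determination of the Noetherian ground rings, and the results of Section~\ref{sec_cob} beyond~\cite{IKO} are new.

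\section{Pseudo-TQFTs over commutative rings}\label{sec_rings}

Categories $\mcC$ are small, rigid and symmetric monoidal, and ground rings are commutative.

\subsection{Evaluations and embeddings}

Fix an evaluation $\alpha:\End_{\mcC}(\one)\lra R$. A morphism $f:X\to Y$ in the $R$-linearization $R\mcC$ is \emph{negligible} if $\alpha(\tr(gf))=0$ for all $g:Y\to X$. Let $\mcC_\alpha$ be the quotient of $R\mcC$ by the negligible morphisms, and let $\mcE_\alpha$ be its additive Karoubi envelope. In $\mcE_\alpha$ we have $\End(\one)=R$, and the pairings $(f,g)\mapsto\tr(gf)$ have zero kernel. For an $R$-algebra $S$, write $\alpha_S$ for the induced $S$-valued evaluation.

A \emph{TQFT over} a ring $R'$ is a symmetric monoidal functor $\mcF$ from $\mcC$ to finitely generated projective $R'$-modules. If $R\subset R'$, we say that $\alpha$ \emph{embeds} into $\mcF$ when $\mcF$ has character $\alpha$ and its linear extension kills negligible morphisms. Equivalently, $\mcF$ extends to an $R$-linear symmetric monoidal functor on $\mcE_\alpha$. This functor preserves traces, so it is faithful. It therefore embeds the state spaces $\Hom_{\mcC_\alpha}(\one,X)$ into the modules $\mcF(X)$, as in~\cite[Section 5.2]{IKO}.

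\subsection{Tame pseudo-TQFTs}

For an object $X$ of $\mcE_\alpha$, put
\[
e_n(X)=\sum_{\sigma\in S_n}\sgn(\sigma)\,\sigma\in\End(X^{\otimes n}),\qquad
J_n(X)=\{\tr(h\,e_n(X)) : h\in\End(X^{\otimes n})\}.
\]
The ideal $J_n(X)\subset R$ vanishes if and only if $e_n(X)=0$. For $X\in\Ob(\mcC)$ it is generated by the evaluations of the closures of the antisymmetrizer, so the corresponding ideal for $\alpha_S$ is $J_n(X)S$.

We have $e_{n+1}=(e_n\otimes\id)(1-\sum_{i\le n}(i,n+1))$. Closing the last strand gives $(\dim X-n)e_n$, where $\dim X=\tr(\id_X)$. Consequently,
\begin{equation}\label{eq_J}
(\dim X-n)J_n(X)\subset J_{n+1}(X)\subset J_n(X),\qquad
\tr\, e_n(X)=\prod_{i=0}^{n-1}(\dim X-i).
\end{equation}
The \emph{degree} $\deg_\alpha(X)$ is the supremum of the $n$ with $J_n(X)\neq0$. The evaluation is a \emph{pseudo-TQFT} if all objects of $\mcC$ have finite degree. This is the definition in~\cite{IKO}, without the assumption $R\supset\Q$. The character of a TQFT is a pseudo-TQFT.

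\begin{definition}\label{def_tame}
An evaluation is \emph{tame} if it is a pseudo-TQFT and for each maximal ideal $\mm\subset R$ there is a function $d:\Ob(\mcC)\to\Z_{\ge0}$ such that
\[
J_{d(X)}(X)R_\mm=R_\mm,\qquad J_{d(X)+1}(X)R_\mm=0,\qquad d(X\otimes Y)=d(X)d(Y).
\]
\end{definition}

Tameness is preserved by base change. Over a field it says that $\deg_\alpha$ is finite and multiplicative. If $R$ is a field and $\alpha$ embeds into a TQFT $\mcF$ over a field, then faithfulness gives
\begin{equation}\label{eq_deg}
\deg_\alpha(X)=\dim\mcF(X)\in\Z_{\ge0},
\end{equation}
so $\alpha$ is tame.

\begin{prop}\label{prop_Q}
Every pseudo-TQFT over a $\Q$-algebra is tame.
\end{prop}

\begin{proof}
We may assume that $R$ is local. For large $n$ the product in \eqref{eq_J} vanishes. Its factors differ by units, so all but one are units, and $\dim X=d$ for an integer $d\ge0$. Now $d!\in J_d(X)$, while \eqref{eq_J} gives $J_n(X)=J_{n+1}(X)$ for $n>d$. Hence $J_d(X)=R$ and $J_{d+1}(X)=0$. Finally, $\dim$ is multiplicative.
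\end{proof}

\subsection{Splitting by Steinberg modules}

Let $\Lambda$ be $\Q$ or $\Z_{(p)}$. Let $G$ be the group scheme $\GL_d$ over $\Lambda$, where $d\ge1$, and let $V$ be its natural module, with basis $b_1,\dots,b_d$.

\begin{lemma}\label{lem_St}
Let $0\to\Lambda\to M\to N\to0$ be an exact sequence of $G$-modules which are free of finite rank over $\Lambda$, the first one trivial. For some $n\ge1$ there is a nonzero $G$-summand $L$ of $V^{\otimes n}$ such that $L\to M\otimes L$ has a $G$-equivariant retraction.
\end{lemma}

\begin{proof}
If $\Lambda=\Q$ or $d=1$, the sequence splits and we take $L=V$. Otherwise let
\[
\lambda=(q-1)\,(d-1,d-2,\dots,0),\qquad n=|\lambda|,
\]
where $q>1$ is a power of $p$ so large that $\lambda+\mu$ is dominant for all weights $\mu$ of $N^*$. The Weyl module $\Delta(\lambda)$ and the induced module $\nabla(\lambda)$ are free over $\Lambda$. Modulo $p$ both become the Steinberg module, which is simple~\cite[II.3.18--19, II.8.8]{Ja}. So a $G$-map $\Delta(\lambda)\to\nabla(\lambda)$ which is invertible on the highest weight space is an isomorphism.

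For a tableau $t$ of shape $\lambda$ with entries $1,\dots,n$, define $v_t\in V^{\otimes n}$ by placing the tensor $\sum_{\sigma\in S_c}\sgn(\sigma)\,b_{\sigma(1)}\otimes\dots\otimes b_{\sigma(c)}$ in the positions listed by each column of height $c$. This is a highest weight vector of weight $\lambda$, so it defines a map $\Delta(\lambda)\to V^{\otimes n}$. Let $t'$ be $t$ with all rows reversed. Pairing with $v_{t'}$ under the standard bilinear form defines, by Frobenius reciprocity, a map $V^{\otimes n}\to\nabla(\lambda)$. On highest weight vectors the composite is $\langle v_t,v_{t'}\rangle$.

This number is $1$, by an observation of James~\cite[Lemma 10.4]{Jam}. Indeed, suppose $b_{\phi(1)}\otimes\dots\otimes b_{\phi(n)}$ occurs in both vectors. In each of $t$ and $t'$, the set $\phi^{-1}(i)$ consists of one entry from each of the first $\lambda_i$ columns. The two column numbers of an entry in row $j$ add up to $\lambda_j+1$. So the entries of $\phi^{-1}(i)$ lie in rows of average length $\lambda_i$. The row lengths are distinct, and induction on $i$ shows that $\phi^{-1}(i)$ is the $i$-th row. This monomial has coefficient $1$ in both vectors. Thus $L:=\Delta(\lambda)\cong\nabla(\lambda)$ is a summand of $V^{\otimes n}$.

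The obstruction to a retraction lies in $H=\Ext^1_G(L,N^*\otimes L)$, a finitely generated $\Lambda$-module~\cite[II.B.5]{Ja}. Modulo $p$, the tensor identity and Kempf's vanishing theorem filter $N^*\otimes\nabla(\lambda)$ by the modules $\nabla(\lambda+\mu)$. Over $\FF_p$ we have $\Ext^1(\Delta(\lambda),\nabla(\lambda+\mu))=0$~\cite[I.3.6, II.4.5, II.4.13]{Ja}. The long exact sequence for multiplication by $p$ gives $H=pH$, so $H=0$.
\end{proof}

\subsection{Trivializing algebras and the embedding theorem}

For an additive rigid symmetric monoidal category $\mcD$, let $\mcP(\mcD)$ be the category of additive presheaves on $\mcD$, with Day convolution; see~\cite{OS2}. It contains $\mcD$ as a full monoidal subcategory, its filtered colimits are exact, and its tensor product preserves colimits. For $Y,Z\in\Ob(\mcD)$ we have $(M\otimes Y)(Z)=M(Z\otimes Y^*)$. The functor $\Gamma(M)=M(\one)$ is exact and preserves colimits. An additive symmetric monoidal functor $\Phi$ extends to a colimit-preserving symmetric monoidal functor $\Phi_!$ on presheaves.

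\begin{prop}\label{prop_alg}
Let $R$ be local, $\alpha$ tame, $X\in\Ob(\mcC)$ and $d=\deg_\alpha(X)$. There is a commutative algebra $A_X$ in $\mcP(\mcE_\alpha)$ such that $A_X\otimes X\cong A_X^{\oplus d}$ as $A_X$-modules, and the unit $\one\to A_X$ is a filtered colimit of split monomorphisms.
\end{prop}

\begin{proof}
If $d=0$, then $X=0$ in $\mcE_\alpha$ and we take $A_X=\one$. Let $d\ge1$. Choose $\Lambda=\Q$ or $\Z_{(p)}$ according to the residue characteristic, so that $R$ is a $\Lambda$-algebra.

\vspace{0.05in}

{\bf I.} {\it Construction.} Let $\mcT$ be the category of $G$-summands of finite sums of tensor products of $V$ and $V^*$. The map $\Lambda S_n\to\End_G(V^{\otimes n})$ is surjective. Its kernel is zero for $n\le d$ and is generated by $e_{d+1}$ for $n>d$~\cite[Section 4]{DP}. Also, $\Hom_G(V^{\otimes a},V^{\otimes b})=0$ for $a\ne b$. So $\mcT$ is the additive Karoubi envelope of the free $\Lambda$-linear rigid symmetric category on $V$, modulo the relations $\dim V=d$ and $e_{d+1}(V)=0$. We have $e_{d+1}(X)=0$ and $J_d(X)=R$, so \eqref{eq_J} gives $\dim X=d$. We obtain a symmetric monoidal functor
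\begin{equation}\label{eq_Phi}
\Phi:\mcT\lra\mcE_\alpha,\qquad \Phi(V)=X.
\end{equation}

For a $G$-module $M$, let $\widetilde M=\Hom_G(-,M)\in\mcP(\mcT)$. This assignment is lax symmetric monoidal and preserves filtered unions. It satisfies $\widetilde M\otimes L\cong\widetilde{M\otimes L}$ for $L$ in $\mcT$. Let $\Lambda[G]$ be the coordinate ring of $G$ with the regular action, and set $A_X=\Phi_!\widetilde{\Lambda[G]}$. The equivariant module isomorphism $\Lambda[G]\otimes V\cong\Lambda[G]^{\oplus d}$ gives $A_X\otimes X\cong A_X^{\oplus d}$.

\vspace{0.05in}

{\bf II.} {\it Let $L$ be a nonzero summand of $V^{\otimes n}$ and $Y=\Phi(L)$. Then $\one$ is a retract of $Y\otimes Y^*$.} Write $V^{\otimes n}=L\oplus L'$, put $m=d^n$, and let $\pi\in\End(X^{\otimes n})$ be the projector onto $Y$. The rank of $L'$ is less than $m$, so $e_m(L')=0$. Applying $\Phi$ gives $(1-\pi)^{\otimes m}e_m(X^{\otimes n})=0$. By tameness, $J_m(X^{\otimes n})=R$. Hence for some $h$,
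\[
1=\tr\bigl(h\,e_m(X^{\otimes n})\bigr)=\tr\bigl(h\,(1-(1-\pi)^{\otimes m})\,e_m(X^{\otimes n})\bigr).
\]
Each term in the expansion of $1-(1-\pi)^{\otimes m}$ has a tensor factor $\pi$. Closing the other $m-1$ strands writes its contribution as the trace of an endomorphism of $Y$. So $Y$ has an endomorphism of trace $1$, and this gives a retraction of the coevaluation $\one\to Y\otimes Y^*$.

\vspace{0.05in}

{\bf III.} {\it The unit.} The module $\Lambda[G]$ is the filtered union of its $\Lambda$-finite $G$-submodules $M$ containing $1$. Each $M$ is free over $\Lambda$. So is $M/\Lambda$, because the counit splits $\Lambda\to M$ linearly. Choose $L$ as in Lemma~\ref{lem_St}, and let $u:\one\to\Phi_!\widetilde M$ be the natural map. Then $u\otimes\id_Y$ is a split monomorphism for $Y=\Phi(L)$, hence so is $u\otimes\id_{Y\otimes Y^*}$. By {\bf II}, $u$ is a retract of this morphism, so $u$ is split too.
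\end{proof}

Recall that a ring map $S\to S'$ is \emph{pure} if $N\to N\otimes_SS'$ is injective for every $S$-module $N$.

\begin{theorem}\label{thm_embed}
Let $\alpha$ be an evaluation on any rigid symmetric monoidal category, with values in any commutative ring $R$. The following are equivalent.
\begin{enumerate}
\item $\alpha$ is tame.
\item For every $R$-algebra $S$, $\alpha_S$ embeds into a TQFT over a pure extension of $S$.
\item For every $R$-algebra $S$, $\alpha_S$ embeds into a TQFT over some ring containing $S$.
\end{enumerate}
If $R\supset\Q$, these conditions hold if and only if $\alpha$ is a pseudo-TQFT.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). By base change we may take $S=R$. Suppose first that $R$ is local. Let $A=\bigotimes_{X\in\Ob(\mcC)}A_X$, the filtered colimit of the finite tensor products. By Proposition~\ref{prop_alg}, the map $M\to M\otimes A_X$ is a monomorphism for every presheaf $M$. So is $M\to M\otimes A$. Put
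\[
R'=\Gamma(A),\qquad \mcF(X)=\Gamma(A\otimes X).
\]
Taking $M=N\otimes_R\one$ for an $R$-module $N$ shows that $R\to R'$ is pure. The $A$-modules $A\otimes X$ are free of finite rank, and $\Gamma$ is a symmetric monoidal equivalence from such modules to free $R'$-modules of finite rank. So $\mcF$ is a TQFT over $R'$. It is defined and $R$-linear on $\mcC_\alpha$, so $\alpha$ embeds into it.

For general $R$, apply this to each localization $R_\mm$ to get $R'_\mm$ and $\mcF_\mm$. Set $R'=\prod_\mm R'_\mm$ and $\mcF(X)=\prod_\mm\mcF_\mm(X)$. The ranks of the $\mcF_\mm(X)$ are bounded by $\deg_\alpha(X)$. Grouping the factors by rank shows that $\mcF(X)$ is finitely generated projective and that $\mcF$ is monoidal. Negligible morphisms stay negligible under base change, so $\mcF$ kills them. The injection $N\to\prod_\mm N\otimes_RR'_\mm$ factors through $N\otimes_RR'$, so $R\to R'$ is pure.

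(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1). Taking $S=R$ shows that $\alpha$ is a pseudo-TQFT. We may now assume that $R$ is local. Let $J=J_n(X)$, $x\in J$ and $S=R/xJ$, and embed $\alpha_S$ into $\mcF$ over $S'\supset S$. The morphism $x\,e_n(X)$ is negligible for $\alpha_S$, so $x\,e_n(\mcF(X))=0$.

Write $S'=S_1'\times S_2'$, where $\mcF(X)$ has rank at least $n$ over $S_1'$ and less than $n$ over $S_2'$. Over $S_1'$ the antisymmetrizer locally has a matrix entry $1$, so $x$ vanishes there. Over $S_2'$ the antisymmetrizer is zero, so all of $J$ vanishes there. Thus $x=0$ in $S$, that is, $x=xy$ for some $y\in J$. If $J\ne R$, this forces $x=0$.

So every $J_n(X)$ is $0$ or $R$, and $\deg_\alpha$ equals the degree over the residue field $\kk$. Embed $\alpha_\kk$ into a TQFT and pass to a residue field of its ground ring. By \eqref{eq_deg} the degree is multiplicative.

The last assertion is Proposition~\ref{prop_Q}.
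\end{proof}

\begin{example}
Tameness includes the usual hypothesis on pseudocharacters in number theory. Let $\mcC$ be the Brauer envelope of a monoid~\cite[Section 3.1]{IKO}, with generating object $X$. Let $R$ be local and $J_{d+1}(X)=0$. Suppose that, over the algebraic closure of the residue field, $\alpha$ is the trace of a sum of pairwise non-isomorphic simple modules of total dimension $d$.

By the density theorem, the monoid algebra realizes the diagonal projectors in a suitable basis. So a product $Y$ of $j$ copies of $X$ and $X^*$ residually carries $m=d^j$ diagonal projectors $\pi_i$, with $\tr((\pi_1\otimes\dots\otimes\pi_m)e_m(Y))=1$. Hence $J_m(Y)=R$. The functor \eqref{eq_Phi} is then defined and gives $J_{m+1}(Y)=0$. Thus $\alpha$ is tame, whether or not $d!$ is invertible.
\end{example}

\begin{example}\label{ex_U}
Let $\mcU_r$ have objects $0,1\in\Z/2$, with addition as tensor product. Morphisms $i\to j$ are the monomials in commuting variables $u_1,\dots,u_r$ whose degree is congruent to $j-i$. Composition and tensor product multiply monomials, and the symmetry is the identity. Every evaluation on $\mcU_r$ is tame, with $d=1$. A TQFT gives an invertible module $L$, a trivialization of $L\otimes L$, and elements $s_1,\dots,s_r\in L$.

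This shows that ``pure'' cannot be replaced by ``faithfully flat'' in Theorem~\ref{thm_embed}. Take $R=\Q[x]/(x^2)$, $\alpha(u_1^2)=\alpha(u_2^2)=x$ and $\alpha(u_1u_2)=0$. The identity $u_1\cdot u_2^2=u_2\cdot u_1u_2$ gives $xs_1=0$. Over a flat $R$-algebra this implies $s_1\in xL$, and then $x=s_1^2=0$.
\end{example}

\section{Liftings over the ground ring}\label{sec_ground}

\subsection{Semisimplicity}

Arguments of the following kind are well known; compare~\cite{AK,Me,EP}.

\begin{prop}\label{prop_ss}
Let $\alpha$ be a pseudo-TQFT over a field $\kk$. Then $\mcE_\alpha$ is semisimple abelian, with finite-dimensional hom spaces. All its objects have finite degree, and its nilpotent endomorphisms have trace $0$.
\end{prop}

\begin{proof}
On the summand $X^{\otimes i}\otimes Y^{\otimes j}$, the morphism $e_{i+j}(X\oplus Y)$ factors through $e_i(X)\otimes e_j(Y)$. So finiteness of the degree passes to direct sums, and it clearly passes to summands.

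If $u_1,\dots,u_m:\one\to X$ are linearly independent, there are $v_j:X\to\one$ with $v_ju_i=\delta_{ij}$. Then $(\bigotimes v_j)\,e_m(X)\,(\bigotimes u_i)=1$, so $m\le\deg_\alpha(X)$. By rigidity all hom spaces are finite-dimensional.

Suppose $f$ is nilpotent and $\tr f\ne0$. Replacing $f$ by its last power of nonzero trace, we get $\tr f^j=0$ for $j\ge2$. Then $\tr(f^{\otimes n}e_n)=(\tr f)^n\ne0$ for all $n$, a contradiction. It follows that the radical of each $\End(X)$ is in the kernel of the trace pairing, hence zero. An additive Karoubian category with finite-dimensional semisimple endomorphism algebras is semisimple abelian~\cite[Lemma 2]{Jn}.
\end{proof}

\begin{corollary}\label{cor_two}
Every pseudo-TQFT over a field of characteristic $2$ is tame.
\end{corollary}

\begin{proof}
Degrees are unchanged by field extension, so let the field be algebraically closed. By~\cite[Theorem 1.1]{CEO}, a semisimple pre-Tannakian category in characteristic $p$, in which every object is killed by some antisymmetrizer, has a symmetric tensor functor to the Verlinde category $\Ver_p$. This applies to $\mcE_\alpha$. Since $\Ver_2$ is the category of vector spaces, \eqref{eq_deg} holds.
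\end{proof}

\begin{example}\label{ex_odd}
In odd characteristic $p$ the corollary fails. Let $\mcC$ consist of the even line $\one$ and the odd line $\Pi$, with automorphisms $\pm1$ and the Koszul symmetry, and let $\alpha(\pm1)=\pm1$. Then $e_n(\Pi)=n!\,\id$, so $\alpha$ is a pseudo-TQFT. It is not a character, since $\dim\Pi=-1$ and a TQFT sends $\Pi$ to a one-dimensional space.
\end{example}

\subsection{Fields of dimension at most one}

A field $\kk$ has \emph{dimension at most one} if $\Br(K)=0$ for every finite separable extension $K/\kk$~\cite[II.3.1]{Se1}. In characteristic $0$ this means that its cohomological dimension is at most one. We use the correspondence between Tannakian categories and gerbes with affine band, under which fibre functors are points~\cite{De}.

\begin{lemma}\label{lem_gerbe}
Over a field $\kk$ of dimension at most one, a gerbe whose band is affine, of finite type and geometrically linearly reductive has a $\kk$-point.
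\end{lemma}

\begin{proof}
In characteristic $0$, every gerbe with algebraic band over such a field is neutral, by the theorem of Grothendieck and Springer~\cite[Theorem 3.5]{Sp}.

In characteristic $p$, the identity component of the band is of multiplicative type, by Nagata's theorem~\cite[IV, \S3, 3.6]{DG}. Dividing the automorphism groups by their identity components gives a gerbe with finite \'etale band. It corresponds to an extension of the absolute Galois group by a finite group. The Galois group has cohomological dimension at most one, so the extension splits~\cite[I.5.9, II.3.1]{Se1}, and this gerbe has a $\kk$-point.

The fibre over that point is a gerbe banded by a $\kk$-group $M$ of multiplicative type. It is classified by the flat cohomology group $H^2(\kk,M)$. Present the character module of $M$ as a quotient of a permutation module. This gives an exact sequence $1\to M\to T\to T'\to1$, where $T'$ is a torus and $T$ is a product of separable Weil restrictions of $\mathbb G_m$. The group $H^2(\kk,T)$ is a product of Brauer groups, so it vanishes. Tori over $\kk$ have trivial $H^1$~\cite[X, \S7]{Se2}. Thus $H^2(\kk,M)=0$.
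\end{proof}

\begin{theorem}\label{thm_field}
Let $\kk$ be a field of dimension at most one. A $\kk$-valued evaluation $\alpha$ embeds into a TQFT over $\kk$ if and only if $\deg_\alpha$ is finite and multiplicative. In characteristics $0$ and $2$ this holds for every pseudo-TQFT. If $\kk$ is algebraically closed, the TQFT into which $\alpha$ embeds is unique up to isomorphism.
\end{theorem}

\begin{proof}
Necessity is \eqref{eq_deg}. Let $\alpha$ be tame. Theorem~\ref{thm_embed}, followed by passage to a residue field, gives a fibre functor on the semisimple category $\mcE_\alpha$ over an extension field. So $\mcE_\alpha$ is Tannakian. Kernels of bilinear pairings commute with field extension, so $\mcC_\alpha\otimes\overline\kk$ is the universal construction for $\alpha_{\overline\kk}$. Hence $\mcE_\alpha$ stays semisimple over $\overline\kk$. By Lemma~\ref{lem_gerbe}, the Tannakian subcategory $\langle X\rangle$ generated by any one object has a fibre functor over $\kk$.

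These functors need not be compatible, so we adjoin them one at a time. A \emph{stage} is a $\kk$-linear symmetric monoidal category $\mcD$ with $\End_{\mcD}(\one)=\kk$, together with a linear strict symmetric monoidal functor $\mcC_\alpha\to\mcD$ which is the identity on objects. Call $X$ \emph{trivial} in $\mcD$ if there are $u_i:\one\to X$ and $v_i:X\to\one$ with $v_iu_j=\delta_{ij}$ and $\sum_iu_iv_i=\id_X$. We claim that every stage $\mcD$ maps to a stage in which a given object $X$ is trivial.

The identity map of $\End_{\mcD}(\one)=\kk$ is an evaluation on $\mcD$. It has the same degrees as $\alpha$, so it is tame. Its universal construction is the quotient of $\mcD$ by negligible morphisms. Let $\mcE$ be the additive Karoubi envelope of this quotient. By the first paragraph, the subcategory $i:\langle X\rangle\subset\mcE$ has a fibre functor $\omega$ over $\kk$.

The presheaf $O(Z)=\omega(Z)^*$ is a commutative algebra in $\mcP(\langle X\rangle)$. Since $(O\otimes X)(Z)=O(Z)\otimes\omega(X)$, the $O$-module $O\otimes X$ is free. Put $A=i_!O$. As $i$ is fully faithful, $\Gamma(A)=\Gamma(O)=\kk$. So
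\[
\Hom_{\mcD'}(Y,Z)=\Hom_A(A\otimes Y,A\otimes Z)
\]
defines a stage $\mcD'$ under $\mcD$ in which $X$ is trivial. This proves the claim.

Well-order $\Ob(\mcC)$ and apply the claim transfinitely, taking colimits of hom spaces at limit ordinals. In the resulting stage every object is trivial. There $\Hom(\one,-)$ is a symmetric monoidal functor to finite-dimensional vector spaces, and $\alpha$ embeds into it.

The second assertion follows from Proposition~\ref{prop_Q} and Corollary~\ref{cor_two}. For the third, TQFTs into which $\alpha$ embeds are fibre functors on $\mcE_\alpha$. Two of them differ by a torsor under an affine group scheme, and over an algebraically closed field every such torsor is trivial~\cite{Wi}.
\end{proof}

\subsection{Noetherian rings with the lifting property}

\begin{theorem}\label{thm_noeth}
For a Noetherian ring $R$, the following are equivalent.
\begin{enumerate}
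\item Every tame $R$-valued evaluation, on every $\mcC$, embeds into a TQFT over $R$.
\item $R$ is a finite product of fields of dimension at most one.
\end{enumerate}
If $R\supset\Q$, they are also equivalent to:
\begin{enumerate}
\item[(3)] Every $R$-valued pseudo-TQFT, on every $\mcC$, is the character of a TQFT over $R$.
\end{enumerate}
In general, all $R$-valued pseudo-TQFTs embed into TQFTs over $R$ if and only if {\rm(2)} holds and each of the fields has characteristic $0$ or $2$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm_field} shows that (2) implies (1), and also (3) when $R\supset\Q$. Conversely, assume (1), or assume (3) and $R\supset\Q$.

Suppose that $\mm$ is a maximal ideal and $x\in\mm\setminus\mm^2$. Consider the evaluation $u_1^2\mapsto x$ on the category $\mcU_1$ of Example~\ref{ex_U}. A TQFT with this character exhibits $x$ as a unit times a square in $R_\mm$, which is impossible. So $\mm=\mm^2$, and $R_\mm$ is a field by Nakayama's lemma. Thus $R$ is reduced and Artinian, hence a finite product of fields. An evaluation over one factor extends to $R$ by the constant evaluation $1$ on the others. We may therefore assume $R=\kk$ is a field.

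Suppose $K/\kk$ is finite separable and $\Br(K)\neq0$. A nonzero class in $\Br(K)=H^2(\kk,\mathrm{Res}_{K/\kk}\mathbb G_m)$ gives a gerbe with no $\kk$-point, banded by a torus. Let $\mcC$ be its category of representations, and let $\alpha$ be the identity of $\End_{\mcC}(\one)=\kk$. Over $\overline\kk$ this category becomes the category of representations of a torus. So its trace pairing is nondegenerate, $\mcC_\alpha=\mcC$, and $\alpha$ is tame. An embedding of $\alpha$ into a TQFT over $\kk$ would be a fibre functor over $\kk$. Hence (1) fails.

If $\kk$ has characteristic $0$, then (3) fails as well. Let $\mcF$ be any TQFT with character $\alpha$. Monoidality gives $\mcF(cf)=c\,\mcF(f)$ for $c\in\kk$, so $\mcF$ preserves zero morphisms. Hence $\mcF(X)\oplus\mcF(Y)$ is a summand of $\mcF(X\oplus Y)$. Both have dimension $\dim X+\dim Y$, so they coincide. Thus $\mcF$ is additive and $\kk$-linear, and it is again a fibre functor.

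The last assertion now follows from Corollary~\ref{cor_two} and Example~\ref{ex_odd}.
\end{proof}

\section{Pseudo-TQFTs for cobordism categories}\label{sec_cob}

\subsection{Dimension two}

A TQFT for $\Cob_2$ is a commutative Frobenius algebra $(B,\varepsilon)$. Its handle element $h$ is characterized by $\tr_B(b)=\varepsilon(hb)$ for all $b\in B$. The closed surface of genus $g$ evaluates to $\varepsilon(h^g)$, which equals $\tr_B(h^{g-1})$ for $g\ge1$. For any evaluation $\alpha$, write $\alpha_g$ for its value on this surface, and $Z_\alpha(T)=\sum_{g\ge0}\alpha_gT^g$.

If $\alpha$ is a pseudo-TQFT over a $\Q$-algebra $R$, then \eqref{eq_J} splits $R$ into finitely many factors on which $\alpha_1=\dim\Sph^1$ is a nonnegative integer. So the next statement is a complete classification.

\begin{prop}\label{prop_2D}
Let $R$ be a $\Q$-algebra, and let $\alpha$ be an evaluation on $\Cob_2$ with $\alpha_1=d\in\Z_{\ge0}$. Then $\alpha$ is a pseudo-TQFT if and only if there is a polynomial $Q=1+q_1T+\dots+q_dT^d\in R[T]$ with
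\begin{equation}\label{eq_2D}
Z_\alpha(T)=\alpha_0+dT-T^2\,\frac{Q'(T)}{Q(T)},\qquad \alpha_0q_d+q_{d-1}=0.
\end{equation}
Here $q_0=1$ and $q_{-1}=0$. In particular, for $d\ge2$ these pseudo-TQFTs are parametrized by affine $d$-space.
\end{prop}

\begin{proof}
By Theorem~\ref{thm_embed}, a pseudo-TQFT is the character of some $(B,\varepsilon)$ over a ring $R'\supset R$. The module $B$ has constant rank $d$. Put $Q=\det(1-Th)$. Newton's identities show that $q_i\in R$ and give the first formula.

If $d=0$, then $B=0$ and the second formula holds. For $d\ge1$, applying $\varepsilon$ to the Cayley--Hamilton identity gives $\sum_{i=0}^dq_i\alpha_{d-i}=0$. Newton's identity of degree $d-1$ reads $\sum_{i=0}^{d-2}q_i\alpha_{d-i}+(d-1)q_{d-1}=0$. Subtract, and use $\alpha_1=d$.

For the converse, it suffices to treat the universal ring $\Q[\alpha_0,q_1,\dots,q_d]/(\alpha_0q_d+q_{d-1})$. This is a domain in which $q_d\ne0$. Over the algebraic closure $K$ of its fraction field, $Q=\prod_i(1-\lambda_iT)$ with $\lambda_i\neq0$, and $\alpha_0=-q_{d-1}/q_d=\sum_i\lambda_i^{-1}$. So $\alpha$ is the character of $K^d$, with $\varepsilon$ equal to $\lambda_i^{-1}$ on the $i$-th idempotent. Hence it is a pseudo-TQFT.
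\end{proof}

\begin{prop}\label{prop_2Dfield}
Over any field $\kk$, every pseudo-TQFT for $\Cob_2$ is the character of a TQFT over $\kk$. A Noetherian $\Q$-algebra has this property if and only if it is a finite product of fields.
\end{prop}

\begin{proof}
Generating functions add under products of Frobenius algebras. We use two kinds of factors, as in~\cite[Section 5.1]{IKO}.
\begin{itemize}
\item Let $\lambda\ne0$ be separable over $\kk$. The field $\kk(\lambda)$ with $\varepsilon(b)=\mathrm{Tr}_{\kk(\lambda)/\kk}(b/\lambda)$ has $h=\lambda$. Its generating function is the sum of the conjugates of $\lambda^{-1}/(1-\lambda T)$.
\item Let $m\ge2$ and $\mu\in\kk$. Take $\kk[y]/(y^m)$ with $\varepsilon(1)=\mu$, $\varepsilon(y^{m-1})=1$, and $\varepsilon=0$ on the other powers of $y$. Its generating function is $\mu+mT$.
\end{itemize}

In characteristic $0$, let $m=d-\deg Q$, with $Q$ as in \eqref{eq_2D}. Take one factor of the first kind for each irreducible factor of $Q$, counted with multiplicity. This realizes $Z_\alpha$ up to a term $\mu+mT$. The relation in \eqref{eq_2D} excludes $m=1$ and gives $\mu=0$ when $m=0$. If $m\ge2$, add a factor of the second kind.

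In characteristic $p$, work in $\mcE_{\alpha_{\overline\kk}}$ and decompose the circle into generalized eigenobjects $Y_\lambda$ of the handle endomorphism. By \eqref{eq_J}, $m_\lambda=\dim Y_\lambda$ lies in $\FF_p$. Nilpotent endomorphisms have trace $0$, so
\[
\sum_{j\ge0}\alpha_{j+1}T^j=m_0+\sum_{\lambda\neq0}\frac{m_\lambda}{1-\lambda T}.
\]
This rational function is defined over $\kk$ and has simple poles. So each $\lambda$ with $m_\lambda\ne0$ is separable over $\kk$, and conjugates have the same $m_\lambda$. Lift these multiplicities to positive integers, constant on conjugacy classes, and lift $m_0$ to an integer $m\ge2$. The factors above then realize $Z_\alpha$, with $\mu$ chosen to match $\alpha_0$.

Finally, let $R$ be a Noetherian $\Q$-algebra which is not a product of fields. Choose a maximal ideal $\mm$ and $x\in\mm\setminus\mm^2$, and put $c=4+x$. By Proposition~\ref{prop_2D}, the data $d=2$, $\alpha_0=1$, $Q=1-cT+cT^2$ define a pseudo-TQFT. Suppose it is the character of $(B,\varepsilon)$, and localize at $\mm$. Then $h$ is invertible, so the trace form of $B$ is unimodular. Its Gram determinant on the pair $1,h$ is therefore a unit times a square. But this determinant is $c^2-4c=cx$, a contradiction.
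\end{proof}

\subsection{Dimensions three and higher}

In higher dimensions the Brauer group of the field does obstruct lifting. We detect this as follows.

\begin{lemma}\label{lem_quat}
Let $\mathcal A$ be an $\R$-algebra and $H$ a finite-dimensional complex $\mathcal A$-module. Suppose $H$ has a composition factor $W$ of multiplicity one, with an antilinear map $J$ that commutes with $\mathcal A$ and satisfies $J^2=-1$. Then no real $\mathcal A$-module has the same trace function as $H$.
\end{lemma}

\begin{proof}
The complexification of such a module has the same composition factors as $H$. So it has a real simple factor $L$ with $L\otimes\CC$ isomorphic to $W$ or to $W\oplus\overline W$. The map $J$ gives $\overline W\cong W$, so multiplicity one forces $L\otimes\CC\cong W$. By Schur's lemma, $J$ is complex conjugation times a scalar $z$. Then $J^2=|z|^2$, a contradiction.
\end{proof}

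\begin{prop}\label{prop_real}
For every $n\ge3$ there is a complex TQFT for $\Cob_n$ whose character $\alpha$ is real-valued, but is not the character of a TQFT over $\R$.
\end{prop}

\begin{proof}
The character determines the traces of all cobordisms $\Sigma\to\Sigma$. So it suffices to find a family of such cobordisms whose products have the same traces as on a module $H$ satisfying Lemma~\ref{lem_quat}.

\vspace{0.05in}

{\bf I.} {\it The case $n=3$.} Let $\zeta=e^{2\pi i/5}$. Take the modular category of $\FF_5$-graded vector spaces with braiding $\zeta^{xy}$ and twist $\zeta^{x^2}$. Its Gauss sum is $\sqrt5$, so its Reshetikhin--Turaev theory has no anomaly and is a TQFT for $\Cob_3$~\cite[Chapters II, IV]{Tu}. Surgery on an $m$-component link with linking matrix $N$ evaluates to
\[
5^{-(m+1)/2}\sum_{x\in\FF_5^m}\zeta^{x^TNx}.
\]
The substitution $x\mapsto2x$ shows that this is real. The mapping class group of the torus acts on the space $H$ of functions on $\FF_5$ through the group generated by
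\[
(\mathsf T\phi)(x)=\zeta^{x^2}\phi(x),\qquad (\mathsf S\phi)(x)=5^{-1/2}\sum_y\zeta^{-2xy}\phi(y).
\]
The even and odd functions form submodules of dimensions $3$ and $2$. Both are simple: on each, $\mathsf T$ has distinct eigenvalues and $\mathsf S$ has no zero entries in the eigenbasis. The map $(J\phi)(x)=\overline{\phi(2x)}$ commutes with $\mathsf S$ and $\mathsf T$, and $J^2=-1$ on odd functions. Lemma~\ref{lem_quat} applies.

\vspace{0.05in}

{\bf II.} {\it A cocycle with few symmetries.} Now let $n\ge4$. Let $w\ge4$ be the even one of $n$ and $n-1$. Choose a prime $p\equiv1\pmod{2w}$ and an element $t\in\FF_p^*$ of order $2w$. Let $V=\FF_p^r$, with $r$ so large that $\binom{r-2}{w-1}>r^2$. Identify $V^*$ with $H^1(BV;\FF_p)$, and let $\beta$ be the Bockstein. Let $\Theta\subset H^n(BV;\FF_p)$ be spanned by the following products, where $\xi_i,\eta\in V^*$, and define a manifold $P$ and an integer $\ell$:
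\[
\begin{array}{llll}
n\text{ even:}& \xi_1\cdots\xi_n, & P=(\Sph^1)^n, & \ell=n;\\[2pt]
n\text{ odd:}& \xi_1\cdots\xi_{n-2}\,\beta\eta,\quad & P=(\Sph^1)^{n-3}\times L(p,1),\quad & \ell=n-2.
\end{array}
\]
Here $L(p,1)$ is the three-dimensional lens space, so $H^1(P;V)=V^\ell$. For $\theta\in\Theta$ and $\rho=(v_1,\dots,v_\ell)\in V^\ell$, put $\Omega_\theta(\rho)=\langle\rho^*\theta,[P]\rangle$. On the displayed products this is a fixed nonzero constant times $\det(\xi_i(v_j))$, respectively $\det(\xi_i(v_j))\,\eta(v_\ell)$. A scalar $c\in\FF_p$ acts on $\Theta$ by $c^w$.

We claim that some $\theta\in\Theta$ satisfies
\begin{equation}\label{eq_rigid}
\{g\in\End(V):\Omega_\theta\circ g=\Omega_\theta\}=\langle t^2\rangle .
\end{equation}
Let $g$ be a nonscalar endomorphism. Choose $v\in V$ and $\xi\in V^*$ with $\xi(v)=1$ and $\xi(gv)=0$. Put $U=\ker\xi\cap\ker(\xi g)$, and choose $x_1,\dots,x_{r-2}\in V^*$ linearly independent on $U$. Consider the $\binom{r-2}{w-1}$ products $\theta$ in which $\xi_1=\xi$ and the other $w-1$ linear forms are $x_a$'s with strictly increasing indices.

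Evaluate on tuples $(v,u_2,\dots,u_\ell)$ with $u_j\in U$. There $\Omega_\theta\circ g$ vanishes, because the first row of the determinant is zero. The functions $\Omega_\theta$ become nonzero polynomials of degree at most one in each coordinate $x_a(u_j)$, and no two share a monomial. So they are linearly independent. Hence the condition $\Omega_\theta\circ g=\Omega_\theta$ defines a subspace of $\Theta$ of codimension greater than $r^2$.

There are fewer than $p^{r^2}$ choices of $g$, so some $\theta$ lies in none of these subspaces. Then $\Omega_\theta\ne0$, and the scalars preserving it are the $w$-th roots of unity. This proves \eqref{eq_rigid}. Fix this $\theta$.

\vspace{0.05in}

{\bf III.} {\it The TQFT and its traces.} Let $\zeta=e^{2\pi i/p}$. Dijkgraaf--Witten theory with gauge group $V$ and class $\theta$ is a TQFT for $\Cob_n$~\cite{FQ}. On connected closed manifolds its character is
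\[
\alpha(M)=|V|^{-1}\sum_{\rho\in H^1(M;V)}\zeta^{\langle\rho^*\theta,[M]\rangle}.
\]
Since $t^w=-1$, the substitution $\rho\mapsto t\rho$ shows that $\alpha$ is real.

Let $\Sigma=\Sph^1\times\Sph^{n-2}$. Given a connected closed oriented $n$-manifold $M$ and disjoint embedded oriented circles $\gamma,\gamma'$, delete tubular neighborhoods of the circles to get a cobordism $\Sigma\to\Sigma$. Assign to it the operator on $H=\CC^V$ with matrix
\[
K(u',u)=\sum_{\rho\in H^1(M;V),\ \rho(\gamma)=u,\ \rho(\gamma')=u'}\zeta^{\langle\rho^*\theta,[M]\rangle}.
\]
The identity cobordism is of this form, with $K$ the identity. We claim that the closure $\widehat M$ of a composite of such cobordisms, built from $M_1,\dots,M_s$, satisfies $\alpha(\widehat M)=\tr(K_s\cdots K_1)$.

As $n\ge4$, deleting circles does not change fundamental groups. By Mayer--Vietoris, $H^1(\widehat M;V)$ surjects onto the families $\rho_i\in H^1(M_i;V)$ that match along the circles. The fibres have size $|V|$, which cancels the factor $|V|^{-1}$. Attaching $\Sph^1\times D^{n-1}\times[0,1]$ along each matched pair of neighborhoods gives a bordism from $\bigsqcup_iM_i$ to $\widehat M$. Seen from $\widehat M$, it has handles of index at least $n-1\ge3$, so every $\rho\in H^1(\widehat M;V)$ extends over it. Thus $\langle\rho^*\theta,[\widehat M]\rangle=\sum_i\langle\rho_i^*\theta,[M_i]\rangle$, and the claim follows.

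\vspace{0.05in}

{\bf IV.} {\it A quaternionic factor.} Take $M=\Sph^1\times\Sph^{n-1}$, with $\gamma$ winding once and $\gamma'$ winding a number of times congruent to $t$. This gives the operator $\psi(\delta_u)=\delta_{tu}$, where $\delta_u$ are the standard basis vectors of $H$.

Next fix $v_0\in V\setminus\{0\}$, and let $a=(\rho_1,\dots,\rho_m)$ be any finite list in $V^\ell$. Form the connected sum, over $BV$, of the manifolds $(P,\rho_i)$ and of $r$ copies of $\Sph^1\times\Sph^{n-1}$ mapping to a basis of $V$. Surgery on circles turns it into a manifold $M_a$ with fundamental group $V$, without changing its class in $H_n(BV)$. Let $\gamma$ and $\gamma'$ both represent $v_0$. The resulting operator $D_a$ is diagonal, with entries
\[
f_a(u)=\sum_{g\in\End(V),\ gv_0=u}\zeta^{\sum_i\Omega_\theta(g\rho_i)},\qquad f_a(tu)=\overline{f_a(u)}.
\]
As a function of $\sum_i[\rho_i]\in\FF_p[V^\ell]$, the entry $f_a(u)$ is a sum of additive characters, indexed by the functions $\Omega_\theta\circ g$. For $u=v_0$ the character indexed by $\Omega_\theta$ occurs. Linear independence of characters and \eqref{eq_rigid} give
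\begin{equation}\label{eq_sep}
f_a(u)=f_a(v_0)\text{ for all }a\quad\Longleftrightarrow\quad u\in\langle t^2\rangle v_0.
\end{equation}
Put $z_a=f_a(v_0)$. Taking $u=tv_0$ shows that some $z_a$ is not real.

Let $\mathcal A$ be the free real algebra on the cobordisms giving $\psi$ and the $D_a$. Set $y=\sum_{j=0}^{w-1}(-1)^j\delta_{t^{2j}v_0}$. As $w$ is even,
\[
\psi^2y=-y,\qquad D_ay=z_ay,\qquad D_a\psi y=\overline{z_a}\,\psi y.
\]
So $W=\CC y\oplus\CC\psi y$ is a simple submodule of $H$. The operators $D_a$ and $\psi^2$ commute and are diagonalizable. By \eqref{eq_sep}, their joint eigenspace in $H$ for the eigenvalues $z_a$ and $-1$ is $\CC y$. Hence $W$ has multiplicity one. The antilinear map with $Jy=\psi y$ and $J\psi y=-y$ commutes with $\psi$ and all $D_a$, and $J^2=-1$. Lemma~\ref{lem_quat} completes the proof.
\end{proof}

For $\Cob_1$, formula \eqref{eq_J} shows that a pseudo-TQFT over a field evaluates the circle to the image of a nonnegative integer, so it is a character. Combining this with Theorem~\ref{thm_field} and Propositions~\ref{prop_2Dfield} and~\ref{prop_real} gives the following.

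\begin{theorem}\label{thm_cob}
Let $n\ge1$. Over a field of dimension at most one and of characteristic $0$ or $2$, every pseudo-TQFT for $\Cob_n$ embeds into a TQFT over that field. Moreover, the following are equivalent.
\begin{enumerate}
\item For every field $\kk$, every $\kk$-valued pseudo-TQFT for $\Cob_n$ is the character of a TQFT over $\kk$.
\item Every real pseudo-TQFT for $\Cob_n$ is the character of a real TQFT.
\item $n\le2$.
\end{enumerate}
\end{theorem}

Two questions are not settled here. First, we do not classify the non-Noetherian rings with the lifting property. The product argument in Theorem~\ref{thm_embed} shows that infinite products of fields of dimension at most one satisfy condition (1) of Theorem~\ref{thm_noeth}, so the Noetherian hypothesis cannot simply be dropped. Second, for a fixed $n\ge3$ we do not know whether the lifting property for $\Cob_n$ alone forces a field of characteristic $0$ to have dimension at most one.

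\end{document}
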